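\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Rotating attractive Bose gases]
{On the exact ground states and the location of mass concentration for rotating attractive Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons in a rotating harmonic trap in dimension two or three. The pair potential is attractive, that is, nondecreasing in the distance. For every $N$ and every interaction strength, we prove that the state of least energy with given angular momentum is unique, and that it is the nonrotating ground state with its center of mass set in motion. Wilkin, Gunn and Smith found this behavior at first order in the interaction. We then confine the planar gas, rotating at the critical speed, to a large domain $R\Omega$. We determine the exponential rate of the energy cost of confinement, and we show that the mass concentrates at the maximum points of the solution to an obstacle problem with obstacle $\operatorname{dist}(x,\Omega^c)^2/(N-1)$. The rule of maximal distance from the boundary, familiar from mean-field theory, is recovered as $N\to\infty$ but can fail for each finite $N$. The main step is to decompose the many-body ground state into rotation invariant log-concave functions.
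\end{abstract}
\maketitle

\section{Introduction and main results}

Ground states of a planar Bose gas with attractive interactions are usually described by minimizing the Gross-Pitaevskii (GP) functional
\begin{equation}\label{eq:GP}
\mathcal E_a(u)=\int_{\R^2}\bigl(|\nabla u|^2+V|u|^2\bigr)\dd x-\frac a2\int_{\R^2}|u|^4\dd x,
\qquad \|u\|_{L^2}=1.
\end{equation}
Guo and Seiringer \cite{GS} showed that minimizers exist below a critical strength $a^*$ and concentrate at a minimum point of the trap $V$ as $a\nearrow a^*$.

When the whole space problem has a continuum of ground states, the location of the condensate is decided by very weak effects. Such a continuum appears for the ring-shaped potential $V=(|x|-1)^2$, see \cite{GZZ}. Yu, Tang and Zhang \cite{YTZ} recently proved that a Dirichlet wall then selects the points of the ring that lie deepest inside the domain. The selection comes from an exponentially small difference between the confined and unconfined energies, as in the work of Ni and Wei \cite{NW} on spike layers.

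These are statements about the mean-field model close to collapse, and one would like to know what holds for the gas itself. In a ring-shaped trap the $N$-body ground state is unique and rotation invariant, by the Perron-Frobenius theorem, so the wall has no degeneracy to lift. The degeneracy does survive quantization in a harmonic trap rotating at the critical speed, where the centrifugal force cancels the trap. For the GP model, collapse under rotation was studied in \cite{LNR2}, and at the critical speed in \cite{DNR}. Guo, Luo and Yang \cite{GLY} proved that at subcritical speed the minimizers have no vortices if $a$ is close to $a^*$. For rapid rotation, see \cite{CGL}.

Much less is known about the many-body ground states under rotation, even in the whole space. Wilkin, Gunn and Smith \cite{WGS} found that, at first order in a weak attraction, the center of mass carries all the angular momentum; see also \cite{Mo,PP}. Center of mass excitations are exact eigenstates for any pair potential. The difficulty is to show that no state with internal rotation lies below them. For two particles, this follows from a one-body theorem of Avron, Herbst and Simon \cite{AHS3} on monotone potentials in a constant magnetic field. We know of no result for general attractive potentials and $N\ge3$ outside perturbative regimes. We are thus led to two questions. What are the ground states of a rotating attractive gas for arbitrary $N$ and arbitrary coupling? Where does a distant wall place them?

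We answer both questions. Let $d\in\{2,3\}$ and $N\ge2$. We write $x_j=z_j\in\C$ if $d=2$ and $x_j=(z_j,s_j)\in\C\times\R$ if $d=3$. Fix $\kappa>0$; all terms containing $\kappa$ or $s_j$ are absent when $d=2$. On $L^2(\R^{dN})$, set
\[
H_N:=\sum_{j=1}^N\bigl(-\Delta_j+|z_j|^2+\kappa^2s_j^2\bigr)+W,
\qquad W:=\sum_{i<j}w(|x_i-x_j|),
\]
where we assume that
\begin{itemize}
\item[$(w)$] $w:[0,\infty)\to(-\infty,0]$ is nondecreasing, $w(r)\to0$ as $r\to\infty$, and $w(r)<0$ for some $r>0$.
\end{itemize}
Thus $w$ is bounded, but it need not be small. Let $E_N$ be the lowest eigenvalue of $H_N$ and $\Psi_N>0$ its normalized eigenfunction, which is symmetric under permutations of the particles. The angular momentum and the planar center of mass are
\[
L:=\sum_{j=1}^N\bigl(z_j\pa_{z_j}-\bar z_j\pa_{\bar z_j}\bigr),
\qquad Z:=\frac1N\sum_{j=1}^Nz_j .
\]
The Hamiltonian in the rotating frame is $H_N-2\omega L$, and $\omega=1$ is the critical speed.

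Our first result solves the whole space problem. All the states that it produces are symmetric, so it holds equally on the bosonic subspace.

\begin{theorem}\label{thm:1}
Assume $(w)$.
\begin{enumerate}
\item[$(i)$] In the sense of quadratic forms,
\begin{equation}\label{eq:main}
H_N\ge E_N+2|L|.
\end{equation}
For every $\ell\in\mathbb Z$, the lowest eigenvalue of $H_N$ on $\ker(L-\ell)$ equals $E_N+2|\ell|$ and is simple. Its eigenfunction is $Z^\ell\Psi_N$ if $\ell\ge0$, and $\bar Z^{|\ell|}\Psi_N$ if $\ell<0$.
\item[$(ii)$] For $|\omega|\le1$, the ground state energy of $H_N-2\omega L$ is $E_N$. If $|\omega|<1$, the only ground state, up to a constant factor, is the positive function $\Psi_N$. If $\omega=1$, the space of ground states is
\[
\mathcal G_N:=\Bigl\{f(Z)\Psi_N:\ f\text{ entire},\ \int_\C|f(Z)|^2e^{-N|Z|^2}\dd Z<\infty\Bigr\}.
\]
\item[$(iii)$] Let $V\ge0$ be locally bounded on $\R^d$, invariant under rotations of $z$, and with convex sublevel sets. Then \eqref{eq:main} holds for $H_N+\sum_jV(x_j)$, with $E_N$ replaced by the ground state energy of this operator. Here $w$ may be any nonpositive nondecreasing function on $(0,\infty)$ such that $w(|x|)$ is infinitesimally form bounded with respect to $-\Delta$, for instance $w(r)=-1/r$.
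\end{enumerate}
\end{theorem}

Now let $d=2$ and $\omega=1$. With $x^\perp$ the rotation of $x$ by $\pi/2$, the Hamiltonian is
\[
\mathbb H_N:=H_N-2L=\sum_{j=1}^N(-i\nabla_j-x_j^\perp)^2+W.
\]
Let $\Om\subset\R^2$ be a bounded domain of class $C^2$, not necessarily simply connected. Denote by $E_N(R)$ the lowest eigenvalue of $\mathbb H_N$ on the symmetric functions in $H_0^1((R\Om)^N)$. After scaling, this is the problem in the fixed domain $\Om$ with vector potential $R^2x^\perp$ and pair potential $R^2w(R|x|)$. For a normalized ground state $\Phi_R$, let $\rho_R$ be the law of $x_1/R$ under $|\Phi_R|^2\dd x$. This is the mass distribution in $\Om$. Define
\[
d_\Om(z):=\dist(z,\R^2\setminus\Om),\qquad h_N:=\frac{d_\Om^2}{N-1},
\]
and
\begin{equation}\label{eq:psi}
\psi_N(z):=\sup\bigl\{v(z):\ v\le h_N\text{ and }v+|\cdot|^2\text{ is subharmonic in }\R^2\bigr\}.
\end{equation}
By Lemma \ref{lem:env}, $\psi_N$ is Lipschitz, positive in $\Om$ and zero outside, and it solves the obstacle problem
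\[
\psi_N\le h_N,\qquad -\Delta\psi_N\le4,\qquad -\Delta\psi_N=4\ \text{ in }\{\psi_N<h_N\}.
\]
Set $M_N:=\max\psi_N$ and $\mathcal M_N:=\{z:\psi_N(z)=M_N\}$. Neither depends on $w$.

\begin{theorem}\label{thm:2}
Assume $(w)$ and fix $N\ge2$. As $R\to\infty$,
\[
E_N(R)-E_N=\exp\bigl(-NM_NR^2+O(R)\bigr).
\]
Moreover, for every open set $\mathcal O\supset\mathcal M_N$ there is $c>0$ such that, for all large $R$, every ground state satisfies
\[
\rho_R(\R^2\setminus\mathcal O)\le e^{-cR^2}.
\]
\end{theorem}

\begin{remark}\rm
The monotonicity of $w$ cannot be dropped from Theorem \ref{thm:1}, even for $N=2$; see the one-body example in \cite{LO}. In Theorem \ref{thm:2}, the formal choice $N=1$ removes the obstacle inside $\Om$ and turns $\psi_N$ into a multiple of the torsion function. This agrees with the known results for one particle in a strong magnetic field \cite{HS,BLRS}. Our constants depend on $N$, and we make no claim about a joint limit in $N$ and $R$.
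\end{remark}

\begin{remark}\rm
Inequality \eqref{eq:main} has no error term, so it passes to the mean-field limit. Let $d=2$, $V=|x|^2$ and $0<a<a^*$ in \eqref{eq:GP}. Take $w=-a\eta_\varepsilon/(N-1)$, with $\eta_\varepsilon$ a radially nonincreasing mollifier, and let $\mathcal E_a^\varepsilon$ be \eqref{eq:GP} with $|u|^4$ replaced by $|u|^2(\eta_\varepsilon*|u|^2)$. Then $E_N/N\to\inf\mathcal E_a^\varepsilon$ by \cite{LNR1}, and $\mathcal E_a^\varepsilon\ge\mathcal E_a$ by Young's inequality. Testing \eqref{eq:main} on $u^{\otimes N}$, and letting $N\to\infty$ and then $\varepsilon\to0$, we get
\[
\mathcal E_a(u)\ge\inf\mathcal E_a+2|\langle u,Lu\rangle|.
\]
Thus the absence of vortices proved in \cite{GLY} for the harmonic trap reflects an exact property of the many-body system.
\end{remark}

\begin{remark}\rm
For convex potentials, Brascamp and Lieb \cite{BL} used the Trotter formula to prove that the ground state is log-concave. Our $W$ is not convex. Their argument nevertheless places $\Psi_N$ in a cone of mixtures of log-concave functions, of the kind introduced by Sherman \cite{Sh}. Poincar\'e inequalities do not survive mixing in general, since the means differ. At fixed nonzero angular momentum all the means vanish, so the inequality is linear in the weight. This observation gives \eqref{eq:main}. For Theorem \ref{thm:2} we follow the plan of \cite{YTZ}: a cut-off gives the upper bound, and quadratic growth away from the set of ground states gives the lower bound. Here that set is an infinite-dimensional space of entire functions. We optimize over it by the envelope method for Bergman kernels, see \cite{Be}.
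\end{remark}

To compare Theorem \ref{thm:2} with the selection rule of \cite{NW,YTZ}, set $D_\Om:=\max d_\Om$ and $\mathcal M_\Om:=\{z:d_\Om(z)=D_\Om\}$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[$(i)$] One has $D_\Om^2\le NM_N\le\frac N{N-1}D_\Om^2$, and $d_\Om^2\ge(1-\frac1N)D_\Om^2$ on $\mathcal M_N$. In particular, $\max_{z\in\mathcal M_N}\dist(z,\mathcal M_\Om)\to0$ as $N\to\infty$.
\item[$(ii)$] For every $N\ge2$ there is a smooth bounded domain with $\mathcal M_N\cap\mathcal M_\Om=\emptyset$.
\item[$(iii)$] If $\Om$ is convex, then $\mathcal M_N$ is a single point, and $\rho_R$ converges weakly to the Dirac mass at this point as $R\to\infty$.
\end{enumerate}
\end{corollary}

Section \ref{sec:2} contains the decomposition of $\Psi_N$ and the proof of \eqref{eq:main}. In Section \ref{sec:3} we find the cases of equality and show that the energy grows quadratically away from $\mathcal G_N$. Section \ref{sec:4} gives matching bounds for $E_N(R)-E_N$. The theorems and the corollary are deduced in Section \ref{sec:5}.

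\section{Log-concave decomposition of the ground state}\label{sec:2}

In this section we work in the whole space. We first prove a Poincar\'e inequality at fixed angular momentum for log-concave weights, and then transfer it to the weight $\Psi_N^2$. The letters $c,C$ denote positive constants whose values may vary and which never depend on $R$.

Let $\mathcal R_\theta$ be the rotation of $\R^{dN}$ that multiplies every $z_j$ by $e^{i\theta}$. A function $g$ has \emph{degree} $\ell$ if $g\circ\mathcal R_\theta=e^{i\ell\theta}g$ for all $\theta$, that is, if $Lg=\ell g$. Functions of degree zero are called \emph{invariant}. The projection $g\mapsto\frac1{2\pi}\int_0^{2\pi}e^{-i\ell\theta}g\circ\mathcal R_\theta\dd\theta$ onto degree $\ell$ preserves $C_c^1$ and $C_c^\infty$.

Let $A$ be the diagonal matrix equal to $1$ on the variables $z_j$ and to $\kappa$ on the variables $s_j$. Set
\[
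H^0:=-\Delta+|Ax|^2,\qquad \gamma(x):=e^{-\langle Ax,x\rangle/2},\qquad E^0:=\operatorname{tr}A .
\]
Then $H_N=H^0+W$ and $H^0\gamma=E^0\gamma$. Mehler's formula reads $e^{-t(H^0-E^0)}(\gamma\chi)=\gamma P_t\chi$, where
\begin{equation}\label{eq:mehler}
P_t\chi(x)=\|\gamma\|_{L^2}^{-2}\int\chi\bigl(e^{-2tA}x+(1-e^{-4tA})^{1/2}y\bigr)\gamma^2(y)\dd y.
\end{equation}
Let $\mathcal C$ be the set of bounded, nonnegative, invariant, log-concave functions on $\R^{dN}$. It is closed under products. By Pr\'ekopa's theorem, marginals of log-concave functions are log-concave (see \cite{BL}), so $P_t\mathcal C\subset\mathcal C$.

In the next proof we use the fact that differentiation changes the symmetry class, as in \cite{CFM}. The lemma can also be obtained from Caffarelli's contraction theorem, in the manner of \cite{Mi}.

\begin{lemma}\label{lem:poin}
If $\chi\in\mathcal C$ and $g\in C_c^1(\R^{dN})$ has degree $\ell$, then
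\[
\int|\nabla g|^2\gamma^2\chi\dd x\ge2|\ell|\int|g|^2\gamma^2\chi\dd x .
\]
\end{lemma}

\begin{proof}
We may assume that $\chi$ is not zero almost everywhere. Replacing $\chi$ by $P_t\chi$ and letting $t\to0$ at the end, we may also assume that $\chi$ is smooth and positive. Then $\mathrm d\mu:=\gamma^2\chi\dd x=e^{-\varphi}\dd x$, where $\varphi$ is smooth and invariant and $D^2\varphi\ge2A$.

The operator $\mathcal A=-\Delta+\nabla\varphi\cdot\nabla$ is nonnegative and essentially self-adjoint on $C_c^\infty$ in $L^2(\mu)$, see \cite[Section 3.2]{BGL}. It commutes with the rotations. Let $\lambda_\ell\in[0,\infty)$ be the bottom of its spectrum on the functions of degree $\ell$. We must show that $\lambda_\ell\ge2|\ell|$.

For $g\in C_c^\infty$, integration by parts gives Bochner's identity
\[
\int|\mathcal Ag|^2\dd\mu=\int\bigl(|D^2g|^2+D^2\varphi(\nabla g,\nabla\bar g)\bigr)\dd\mu .
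\]
Let $X$ run through the operators $\sqrt2\,\pa_{z_j}$, $\sqrt2\,\pa_{\bar z_j}$ and $\pa_{s_j}$. Then
\[
|\nabla g|^2=\sum_X|Xg|^2,\qquad |D^2g|^2=\sum_X|\nabla Xg|^2 .
\]
If $g$ has degree $\ell$, then $Xg$ has degree $\ell-1$, $\ell+1$ and $\ell$ in the three cases. Applying the definition of $\lambda_{\ell-1},\lambda_{\ell+1},\lambda_\ell$ to the functions $Xg$, and using $D^2\varphi\ge2A$, we obtain
\[
\int|\mathcal Ag|^2\dd\mu\ge m_\ell\int|\nabla g|^2\dd\mu,
\qquad m_\ell:=\min\{\lambda_{\ell-1}+2,\ \lambda_{\ell+1}+2,\ \lambda_\ell+2\kappa\}>0 .
\]
Thus $\mathcal A^2\ge m_\ell\mathcal A$ in degree $\ell$, and the spectrum there lies in $\{0\}\cup[m_\ell,\infty)$. If $0$ belongs to it, then $0$ is an eigenvalue. The eigenfunction is constant, which forces $\ell=0$.

Hence $\lambda_\ell\ge m_\ell$ for $\ell\ne0$. In particular the minimum defining $m_\ell$ is not attained at its third entry, and so
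\[
\lambda_\ell\ge2+\min\{\lambda_{\ell-1},\lambda_{\ell+1}\},\qquad\ell\ne0 .
\]
By induction on $n$, it follows that $\inf_{|\ell|\ge n}\lambda_\ell\ge2n$.
\end{proof}

Let $\mathcal K$ be the closed convex cone in $L^2(\R^{dN})$ generated by $\{\gamma\chi:\chi\in\mathcal C\}$. For $f_1,f_2\in\mathcal K$ and $g\in C_c^1$ of degree $\ell$, we have
\begin{equation}\label{eq:cone}
\int f_1f_2\bigl(|\nabla g|^2-2|\ell||g|^2\bigr)\dd x\ge0 .
\end{equation}
Indeed, the left side is bilinear and continuous in $(f_1,f_2)\in L^2\times L^2$, and for $f_i=\gamma\chi_i$ the inequality is Lemma \ref{lem:poin} with $\chi=\chi_1\chi_2$.

\begin{lemma}\label{lem:cone}
Let $U=U_1+\dots+U_n$, where each $U_i$ is a bounded invariant function on $\R^{dN}$ with convex sublevel sets. Let $E$ and $\Psi>0$ be the ground state energy and the ground state of $H^0+U$. Then $\Psi\in\mathcal K$ and
\[
H^0+U\ge E+2|L| .
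\]
\end{lemma}

\begin{proof}
The operator has compact resolvent and $E$ is simple. Its eigenfunctions are of class $C^1$ by elliptic regularity, and $\Psi$ is invariant and everywhere positive.

By \eqref{eq:mehler}, $e^{-tH^0}$ preserves $\mathcal K$. The superlevel sets of the bounded function $e^{-tU_i}$ are convex and invariant, so their indicator functions belong to $\mathcal C$. Since $e^{-tU_i}$ is a uniform limit of positive combinations of these indicator functions, multiplication by $e^{-tU_i}$ preserves $\mathcal K$. By the Trotter formula, $e^{-t(H^0+U)}$ preserves $\mathcal K$. As $t\to\infty$, the function $e^{-t(H^0+U-E)}\gamma$ converges in $L^2$ to a positive multiple of $\Psi$. Hence $\Psi\in\mathcal K$.

Let $\Phi\in C_c^1$ have degree $\ell$. Then $g=\Phi/\Psi\in C_c^1$ has degree $\ell$, and the equation for $\Psi$ gives
\begin{equation}\label{eq:gsr}
\langle\Phi,(H^0+U-E)\Phi\rangle=\int\Psi^2|\nabla g|^2\dd x .
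\end{equation}
By \eqref{eq:cone} with $f_1=f_2=\Psi$, the right side is at least $2|\ell|\|\Phi\|_{L^2}^2$. Such functions $\Phi$ are dense in the form domain in degree $\ell$, and $H^0+U$ commutes with the rotations. This proves the lemma.
\end{proof}

The sublevel sets of $w(|x_i-x_j|)$ are convex because $w$ is nondecreasing. Therefore Lemma \ref{lem:cone} applies to $U=W$, and \eqref{eq:main} follows.

Testing $H_N$ on $\gamma$ shows that $E_N<E^0$. The equation $(H^0-E_N)\Psi_N=|W|\Psi_N$ can thus be written as
\begin{equation}\label{eq:res}
\Psi_N=\int_0^\infty e^{-t(H^0-E_N)}\bigl(|W|\Psi_N\bigr)\dd t .
\end{equation}

\begin{lemma}\label{lem:gauss}
There is $m>0$ such that $\Psi_N(x)\ge c(1+|x|)^{-m}\gamma(x)$. If $d=2$, then also $\Psi_N\le C\gamma$.
\end{lemma}

\begin{proof}
There is a ball $B$ centered at the origin such that $|W|\Psi_N\ge c\gamma1_B$. By \eqref{eq:res},
\[
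\frac{\Psi_N(x)}{\gamma(x)}\ge c\int_0^\infty e^{-t(E^0-E_N)}P_t1_B(x)\dd t .
\]
Let $T=\log(2+|x|)/\min\{1,\kappa\}$. For $t\in[T,T+1]$ we have $|e^{-2tA}x|\le1$, and $1-e^{-4tA}$ is bounded below. Hence $P_t1_B(x)\ge c$ for these $t$, which gives the lower bound.

If $d=2$, then $\mathcal R_\pi x=-x$, so each $\chi\in\mathcal C$ is even. Being log-concave, it satisfies $\chi(\sigma x)\ge\chi(x)$ for $0<\sigma<1$. This inequality passes to sums and to limits in $L^2_{\rm loc}$, so it holds for the continuous function $\Psi_N/\gamma$. Letting $\sigma\to0$, we get $\Psi_N\le\Psi_N(0)\gamma$.
\end{proof}

Finally, we separate the center of mass. Put $S=\frac1N\sum_js_j$ and $y_j=x_j-\frac1N\sum_ix_i$, so that $y$ lies in the subspace $Y=\{y:\sum_jy_j=0\}$. The potential $W$ depends only on $y$. Hence $H_N$ is the sum of a harmonic oscillator in $\sqrt N(Z,S)$ and an operator on $L^2(Y)$, and
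\begin{equation}\label{eq:sep}
\Psi_N=c\,e^{-N(|Z|^2+\kappa S^2)/2}\,\Theta(y),\qquad\int_Y\Theta^2\dd y=1 .
\end{equation}
It follows that, for $\ell\ge0$, the function $Z^\ell\Psi_N$ has degree $\ell$ and
\begin{equation}\label{eq:kohn}
H_N(Z^\ell\Psi_N)=(E_N+2\ell)Z^\ell\Psi_N .
\end{equation}

\section{Nondegeneracy and a quadratic-growth estimate}\label{sec:3}

For $w=0$, every holomorphic polynomial multiplied by $\gamma$ gives equality in \eqref{eq:main}. We show here that any attraction removes all of this degeneracy except that of the center of mass. We then prove that a spectral gap separates $\mathcal G_N$ from the other states. This gap is the basis of the lower bound in Section \ref{sec:4}.

\subsection{The cases of equality}

\begin{lemma}\label{lem:eq}
Let $\ell\ge1$. If $\Phi\in L^2$ has degree $\ell$ and $H_N\Phi=(E_N+2\ell)\Phi$, then $\Phi$ is a multiple of $Z^\ell\Psi_N$.
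\end{lemma}

\begin{proof}
Write $\Psi=\Psi_N$ and $g=\Phi/\Psi\in C^1$. The idea is that $g$ must be an optimizer for each component of the mixture $\Psi$.

\medskip\noindent\textbf{Step 1. A linear condition on the components of $\Psi$.}
Let $\mathcal X$ be the space of $C^1$ functions $\phi$ of degree $\ell$ with $\int\Psi^2(|\phi|^2+|\nabla\phi|^2)\dd x<\infty$. For $0\le f\le\Psi$ and $\phi\in\mathcal X$, set
\[
q_f(\phi):=\int f\Psi\bigl(|\nabla\phi|^2-2\ell|\phi|^2\bigr)\dd x .
\]
Applying \eqref{eq:gsr} to radial cut-offs of $\Phi$ and passing to the limit, we find $g\in\mathcal X$ and $q_\Psi(g)=0$.

Suppose that $f\in\mathcal K$ and $\Psi-f\in\mathcal K$. By \eqref{eq:cone} and a radial cut-off, $q_f$ and $q_{\Psi-f}$ are nonnegative on $\mathcal X$. Their sum vanishes at $g$, so $q_f(g)=0$. By the Cauchy-Schwarz inequality, $g$ is $q_f$-orthogonal to $\mathcal X$. Therefore
\begin{equation}\label{eq:weak}
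\int f\Psi\bigl(\nabla g\cdot\nabla\bar\phi-2\ell g\bar\phi\bigr)\dd x=0
\qquad\text{for all }\phi\in C_c^1(\R^{dN}).
\end{equation}
No restriction on the degree of $\phi$ is needed: $f\Psi$ is invariant, so only the component of $\phi$ of degree $\ell$ contributes.

Let $\mathcal Y$ be the set of all $f\in L^2$ that satisfy \eqref{eq:weak}. It is a closed linear subspace. We have shown that it contains every $f\in\mathcal K$ with $\Psi-f\in\mathcal K$, and in particular $\Psi$.

\medskip\noindent\textbf{Step 2. Two further elements of $\mathcal Y$.}
By $(w)$, there is a finite nonzero measure $\nu$ on $(0,\infty)$ with $-w(r)=\nu((r,\infty))$ for almost every $r$. Set $K_{ij}^r=\{x:|x_i-x_j|<r\}$. Then \eqref{eq:res} becomes
\[
\Psi=\sum_{i<j}\int_0^\infty\!\!\int_0^\infty e^{-t(H^0-E_N)}\bigl(1_{K_{ij}^r}\Psi\bigr)\dd\nu(r)\dd t .
\]
The integrand belongs to $\mathcal K$ and is continuous in $(t,r)$ with values in $L^2$. By Step 1, the integral of any one term over any Borel set of pairs $(t,r)$ belongs to $\mathcal Y$. Fix $r>0$ in the support of $\nu$. Averaging over shrinking neighborhoods of $(t,r)$, we obtain
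\[
e^{-t(H^0-E^0)}\bigl(1_{K_{ij}^r}\Psi\bigr)\in\mathcal Y\qquad\text{for all }t>0,\ i<j .
\]
Letting $t\to\infty$ and $t\to0$, we conclude that $\gamma\in\mathcal Y$ and $1_{K_{ij}^r}\Psi\in\mathcal Y$.

\medskip\noindent\textbf{Step 3. The function $g$ is a holomorphic polynomial.}
For $\phi\in C_c^1$, set
\[
I_1=\int\gamma^2\bigl(\nabla g\cdot\nabla\bar\phi-2\ell g\bar\phi\bigr)\dd x,
\qquad I_2=\int\gamma\Psi\bar\phi\,\nabla g\cdot\nabla\frac\gamma\Psi\dd x .
\]
Equation \eqref{eq:weak} with $f=\gamma$ and the test function $\phi\gamma/\Psi$ gives $I_1+I_2=0$. With $f=\Psi$ and the test function $\phi\gamma^2/\Psi^2$ it gives $I_1+2I_2=0$. Hence $I_1=0$, which means that
\[
(H^0-E^0-2\ell)(\gamma g)=0
\]
in the sense of distributions. By Lemma \ref{lem:gauss}, $|\gamma g|\le C(1+|x|)^m|\Phi|$, so $\gamma g$ is a tempered distribution. Its Hermite expansion then shows that it is an $L^2$ eigenfunction of $H^0$.

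The joint eigenvalues of $H^0-E^0$ and $L$ are $2(n_++n_-)+2\kappa n_0$ and $n_+-n_-$. Here $n_+,n_-,n_0\ge0$ are the total degrees of the corresponding Hermite polynomial in the variables $z_j$, $\bar z_j$ and $s_j$. The values $2\ell$ and $\ell$ force $n_-=n_0=0$. Thus $g$ is a homogeneous polynomial of degree $\ell$ in $z_1,\dots,z_N$.

\medskip\noindent\textbf{Step 4. The function $g$ depends only on $Z$.}
Since $\Psi\in\mathcal Y$, we have $-\operatorname{div}(\Psi^2\nabla g)=2\ell\Psi^2g$. Take $f=1_{K_{ij}^r}\Psi$ in \eqref{eq:weak} and integrate by parts. Only the boundary term remains, so the normal derivative of $g$ vanishes on $\pa K_{ij}^r$. As $g$ is holomorphic, this gives
\[
(z_i-z_j)(\pa_{z_i}-\pa_{z_j})g=0\qquad\text{whenever }|z_i-z_j|=r .
\]
A polynomial in $z_i$ that vanishes on a circle is zero. Hence $\pa_{z_i}g=\pa_{z_j}g$ for all $i,j$, and $g$ is a multiple of $Z^\ell$.
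\end{proof}

The operators $H_N$ and $L$ have a common eigenbasis. By \eqref{eq:main}, \eqref{eq:kohn} and Lemma \ref{lem:eq}, the kernel of $H_N-2L-E_N$ is the closed span of $\{Z^\ell\Psi_N:\ell\ge0\}$. In view of \eqref{eq:sep},
\begin{equation}\label{eq:ker}
H_N-2L\ge E_N,\qquad\ker(H_N-2L-E_N)=\mathcal G_N .
\end{equation}

\subsection{Quadratic growth away from $\mathcal G_N$}

From here to the end of Section \ref{sec:4} we take $d=2$. Let $\Pi$ be the orthogonal projection onto $\mathcal G_N$. The next proof is the usual geometric argument for the HVZ theorem, see \cite{AHS2} and \cite[Chapter 3]{CFKS}.

\begin{lemma}\label{lem:gap}
There is $\delta>0$ such that $\mathbb H_N\ge E_N+\delta(1-\Pi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ker}, it suffices to show that $E_N$ is isolated in the spectrum of $\mathbb H_N$. An orthogonal change of variables gives $\mathbb H_N=\mathbb H^{\rm cm}+\mathbb H^{\rm rel}$. Here $\mathbb H^{\rm cm}$ is the Landau Hamiltonian in $\sqrt NZ$, with spectrum $\{2,6,10,\dots\}$, and $\mathbb H^{\rm rel}$ is a magnetic Schr\"odinger operator on $L^2(Y)$ with the bounded potential $W$. The bottom of the spectrum of $\mathbb H^{\rm rel}$ is $E_N-2$. We show that it lies below the essential spectrum.

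Let $E_1=2$, let $\Psi_1$ be the normalized Gaussian, and set $\Sigma=\min_{1\le n<N}(E_n+E_{N-n})$. In the positive trial state $\Psi_n\otimes\Psi_{N-n}$ for $H_N$, the interaction between the two groups is strictly negative. Hence $E_N<\Sigma$.

For every $y\in Y\setminus\{0\}$, the particles can be split into two nonempty groups at mutual distance at least $c|y|$. Choose smooth functions $J_\alpha$ on $Y\setminus\{0\}$, indexed by the splittings and homogeneous of degree zero, such that $\sum_\alpha J_\alpha^2=1$ and the groups of $\alpha$ are at distance at least $c|y|/2$ on the support of $J_\alpha$. If the groups have sizes $n$ and $N-n$, then $\mathbb H^{\rm rel}$ without the interaction between them is at least $E_n+E_{N-n}-2$, by \eqref{eq:main} applied to each group. The IMS localization formula now gives
\[
\langle\phi,\mathbb H^{\rm rel}\phi\rangle\ge\bigl(\Sigma-2-N^2|w(cr/2)|-Cr^{-2}\bigr)\|\phi\|_{L^2}^2
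\]
for all $\phi\in C_c^\infty(\{|y|>r\})$. Since $\mathbb H^{\rm rel}$ has locally compact resolvent, Persson's criterion shows that its essential spectrum lies in $[\Sigma-2,\infty)$.
\end{proof}

\section{Exponential estimates for the energy gap}\label{sec:4}

We now estimate
\[
\Delta(R):=E_N(R)-E_N,
\]
which is nonnegative by extension by zero. We drop the index $N$ from $h_N$, $\psi_N$ and $M_N$, and we set $k:=NR^2$, with $R$ large. A function $v$ as in \eqref{eq:psi} will be called \emph{admissible}. Let $\Lambda$ be the Lipschitz constant of $h$. We shall use the following consequence of the Cauchy-Schwarz inequality:
\begin{equation}\label{eq:cs}
\alpha r^2+\frac{(b-r)_+^2}{N-1}\ge\frac{b^2}{N-1+1/\alpha}\qquad(\alpha>0,\ b,r\ge0).
\end{equation}

\begin{lemma}\label{lem:env}
The function $\psi$ is $\Lambda$-Lipschitz and admissible, $\Delta\psi=-4$ in $\{\psi<h\}$, and
\begin{equation}\label{eq:two}
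\frac{d_\Om^2}N\le\psi\le\frac{d_\Om^2}{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cs} with $\alpha=1$, the function $d_\Om(z_0)^2/N-|z-z_0|^2$ is admissible for every $z_0$. This gives \eqref{eq:two}. If $v$ is admissible, so is $v(\cdot+\zeta)-\Lambda|\zeta|$, and hence $\psi$ is $\Lambda$-Lipschitz. A continuous supremum of subharmonic functions is subharmonic, so $\psi$ is admissible. In a small disc around a point where $\psi<h$, replace $\psi+|z|^2$ by its Poisson integral. This yields an admissible function that is at least $\psi$, and therefore equal to $\psi$.
\end{proof}

For an entire function $F$, set
\[
\varrho_F(z):=|F(z)|^2e^{-k|z|^2},\qquad I(F):=\int_\C\varrho_F\,e^{-kh}\dd z .
\]

\begin{lemma}\label{lem:fock}
\begin{enumerate}
\item[$(i)$] For every entire $F$ and every nonempty Borel set $B\subset\C$,
\[
\int_B\varrho_F\dd z\le\exp\Bigl(k\sup_B\psi+CR\Bigr)I(F).
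\]
\item[$(ii)$] There is an entire $F$ with $\int_\C\varrho_F\dd z=1$ and $I(F)\le e^{-kM+CR}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $F$ by $F(z+z_0)e^{-k\bar z_0z-k|z_0|^2/2}$ replaces $\varrho_F$ by $\varrho_F(\cdot+z_0)$. Hence the submean inequality for $|F|^2$ at the origin gives
\begin{equation}\label{eq:submean}
\varrho_F(z)\le Ck\int_{|\zeta-z|<k^{-1/2}}\varrho_F(\zeta)\dd\zeta\qquad\text{for all }z\in\C .
\end{equation}

$(i)$ We may assume $0<I(F)<\infty$. Since $h$ is Lipschitz, \eqref{eq:submean} yields $\varrho_F\le e^{kh+C_1R}I(F)$ for some constant $C_1$. As $\log|F|$ is subharmonic, the function
\[
v=\frac1k\log\frac{\varrho_F}{e^{C_1R}I(F)}
\]
is admissible. Therefore $v\le\psi$, that is, $\varrho_F\le e^{k\psi+C_1R}I(F)$. We integrate this over $B\cap\Om$. Outside $\Om$ we have $h=0$, so $\int_{B\setminus\Om}\varrho_F\dd z\le I(F)$. Since $\psi\ge0$, the claim follows.

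$(ii)$ By the translation above, we may assume $\psi(0)=M$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} states that, if $\varphi$ is subharmonic in $\C$ and $b\in L^2(e^{-\varphi})$, then $\pa_{\bar z}u=b$ has a solution with
\[
\int_\C|u|^2e^{-\varphi}(1+|z|^2)^{-2}\dd z\le\int_\C|b|^2e^{-\varphi}\dd z .
\]
We apply it with
\[
\varphi=(k-1)(\psi+|z|^2)+\log|z|^2,\qquad b=\pa_{\bar z}\eta,\qquad\eta(z)=\eta_0(\sqrt k\,z),
\]
where $\eta_0\in C_c^\infty(B_1(0))$ equals $1$ near $0$. On the support of $\eta$ we have $\psi\ge M-\Lambda k^{-1/2}$. Hence the right side is at most $e^{-kM+CR}$.

The function $F=\eta-u$ is entire. Near the origin, $u$ is holomorphic and $|u|^2/|z|^2$ is integrable, so $u(0)=0$ and $F(0)=1$. Since $h\ge\psi\ge0$,
\[
e^{-k(h+|z|^2)}\le Ce^{-\varphi}(1+|z|^2)^{-2}.
\]
Estimating $\eta$ and $u$ separately, we get $I(F)\le e^{-kM+CR}$. The integral of $\varrho_F$ is finite because $h$ is bounded, and it is at least $c/k$ by \eqref{eq:submean}. It remains to normalize $F$.
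\end{proof}

We use the coordinates $z=Z/R$ and $y\in Y$, so that $x_j=Rz+y_j$. By \eqref{eq:sep}, the elements $\Phi$ of $\mathcal G_N$ correspond to the entire functions $F$ with $\varrho_F\in L^1$, in such a way that
\begin{equation}\label{eq:prod}
|\Phi|^2\dd x=\varrho_F(z)\dd z\otimes\Theta^2(y)\dd y .
\end{equation}
By Lemma \ref{lem:gauss},
\begin{equation}\label{eq:theta}
c(1+|y|)^{-2m}e^{-|y|^2}\le\Theta^2(y)\le Ce^{-|y|^2}.
\end{equation}
Under the probability measure $\Theta^2\dd y$, let $p(z)$ be the probability that $Rz+y_j\notin R\Om$ for some $j$. Let $\tilde p(z)$ be the probability that $\dist(Rz+y_j,\R^2\setminus R\Om)\le1$ for some $j$. The next lemma explains the form of the obstacle.

\begin{lemma}\label{lem:exit}
For all $z\in\C$,
\[
e^{-kh(z)-CR}\le p(z)\le\tilde p(z)\le e^{-kh(z)+CR}.
\]
\end{lemma}

\begin{proof}
Note that $kh=\frac N{N-1}R^2d_\Om^2$. Since $\sum_iy_i=0$, we have $|y|^2\ge\frac N{N-1}|y_j|^2$ for every $j$. In the event defining $\tilde p(z)$, some $j$ satisfies $|y_j|\ge Rd_\Om(z)-1$, and so $|y|^2\ge kh(z)-CR$. The upper bound follows from \eqref{eq:theta}.

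Since $\pa\Om$ is of class $C^2$ and $R$ is large, there is $v\in\R^2$ with $|v|\le Rd_\Om(z)+2$ such that the unit disc centered at $Rz+v$ does not meet $R\Om$. Set
\[
y^*=\Bigl(v,-\frac v{N-1},\dots,-\frac v{N-1}\Bigr)\in Y,\qquad|y^*|^2=\frac N{N-1}|v|^2 .
\]
If $y\in Y$ and $|y-y^*|<1$, then $Rz+y_1\notin R\Om$, and $\Theta^2(y)\ge e^{-kh(z)-CR}$ by \eqref{eq:theta}. This gives the lower bound.
\end{proof}

\begin{proposition}\label{prop:exp}
For all large $R$,
\[
e^{-kM-CR}\le\Delta(R)\le e^{-kM+CR}.
\]
Moreover, let $\Phi_R$ be a normalized ground state, extended by zero, and let $F_R$ be the entire function corresponding to $\Pi\Phi_R$. Then
\begin{equation}\label{eq:FR}
\|(1-\Pi)\Phi_R\|_{L^2}^2+I(F_R)\le e^{-kM+CR}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with the upper bound. Let $\Phi\in\mathcal G_N$ correspond to the function $F$ of Lemma \ref{lem:fock}$(ii)$, and set
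\[
\chi(x)=\prod_{j=1}^N\min\{1,\dist(x_j,\R^2\setminus R\Om)\}.
\]
Then $\chi\Phi$ is symmetric and belongs to $H_0^1((R\Om)^N)$. We have $|\nabla\chi|^2\le N$, and $\chi=1$ outside the event defining $\tilde p$. Using $\mathbb H_N\Phi=E_N\Phi$, \eqref{eq:prod} and Lemma \ref{lem:exit}, we find
\[
\langle\chi\Phi,(\mathbb H_N-E_N)\chi\Phi\rangle=\int|\nabla\chi|^2|\Phi|^2\dd x
\le N\int_\C\tilde p\,\varrho_F\dd z\le e^{-kM+CR}.
\]
Since $M>0$, we also have $\|\chi\Phi\|_{L^2}^2\ge1-\int_\C\tilde p\,\varrho_F\dd z\ge\frac12$. Thus $\Delta(R)\le e^{-kM+CR}$.

Next, Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:quad}
\delta\|(1-\Pi)\Phi_R\|_{L^2}^2\le\Delta(R).
\end{equation}
Outside $(R\Om)^N$ the function $\Phi_R$ vanishes, so $\Pi\Phi_R=-(1-\Pi)\Phi_R$ there. By Lemma \ref{lem:exit} and \eqref{eq:prod},
\begin{equation}\label{eq:low}
e^{-CR}I(F_R)\le\int_\C p\,\varrho_{F_R}\dd z
=\int_{\R^{2N}\setminus(R\Om)^N}|\Pi\Phi_R|^2\dd x\le\frac{\Delta(R)}\delta .
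\end{equation}
The upper bound, \eqref{eq:quad} and \eqref{eq:low} imply \eqref{eq:FR}. In particular $\int_\C\varrho_{F_R}\dd z=\|\Pi\Phi_R\|_{L^2}^2\ge\frac12$. Lemma \ref{lem:fock}$(i)$ with $B=\C$ now yields $I(F_R)\ge e^{-kM-CR}$, and \eqref{eq:low} gives the lower bound for $\Delta(R)$.
\end{proof}

\section{Proof of the main results}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Inequality \eqref{eq:main} is Lemma \ref{lem:cone} with $U=W$. For $\ell\ge0$, the rest of $(i)$ follows from \eqref{eq:kohn}, Lemma \ref{lem:eq} and the simplicity of $E_N$. Complex conjugation gives the case $\ell<0$.

For $|\omega|<1$ we have $H_N-2\omega L\ge E_N+2(1-|\omega|)|L|$. Hence every ground state has degree zero and is a multiple of $\Psi_N$. The case $\omega=1$ is \eqref{eq:ker}, and $\omega=-1$ follows by conjugation. This proves $(ii)$.

For $(iii)$, assume first that $w$ is bounded, and let $V_n=\min\{V,n\}$. Lemma \ref{lem:cone} gives
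\[
H_N+\sum_jV(x_j)\ge H_N+\sum_jV_n(x_j)\ge E^{(n)}+2|L|,
\]
where $E^{(n)}$ is the ground state energy with $V_n$. The form domain of $H^0$ is compactly embedded in $L^2$, so by monotone convergence $E^{(n)}$ tends to the ground state energy with $V$. For general $w$, apply this to $w_n=\max\{w,-n\}$. The ground state energy with $w_n$ is at least that with $w$. The quadratic forms converge on $C_c^\infty$, which is a form core, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The energy estimate is Proposition \ref{prop:exp}, since $k=NR^2$. Choose an open set $\mathcal O'$ with $\mathcal M_N\subset\mathcal O'\Subset\mathcal O$. There is $\sigma>0$ such that $\psi\le M-\sigma$ outside $\mathcal O'$. By Lemma \ref{lem:fock}$(i)$ and \eqref{eq:FR},
\[
\int_{\C\setminus\mathcal O'}\varrho_{F_R}\dd z\le e^{-k\sigma+CR}.
\]
If $z\in\mathcal O'$ and $x_1/R=z+y_1/R\notin\mathcal O$, then $|y|\ge cR$. Hence \eqref{eq:prod} and \eqref{eq:theta} give
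\[
\int_{\{x_1/R\notin\mathcal O\}}|\Pi\Phi_R|^2\dd x\le e^{-k\sigma+CR}+Ce^{-cR^2}.
\]
Together with the bound for $(1-\Pi)\Phi_R$ in \eqref{eq:FR}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$(i)$ The bounds for $M$ follow from \eqref{eq:two}. On $\mathcal M_N$, the same inequality gives $d_\Om^2/(N-1)\ge M\ge D_\Om^2/N$. The last claim follows by compactness.

\medskip
$(ii)$ Fix $b\in(0,1)$ with $b^2>1-\frac1{3N}$, and let $\varepsilon>0$ be small. Join the unit disc by a thin channel to a distant stadium of half-width $b$, and smooth the corners. We obtain a smooth domain $\Om$ that contains a translate of $(-b,b)\times(-2,2)$ and satisfies
\[
\mathcal M_\Om\subset B_\varepsilon(0),\qquad d_\Om(z)\le1+\varepsilon-|z|\quad\text{for }|z|\le1 .
\]
For $z_0\in\mathcal M_\Om$, the submean inequality on the circle of radius $1/N$ around $z_0$ gives
\[
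\psi(z_0)\le\frac1{N^2}+\frac{(1+2\varepsilon-1/N)^2}{N-1}=\frac1N+O(\varepsilon).
\]
In coordinates $(\xi_1,\xi_2)$ centered at the rectangle, consider
\[
v=\frac{b^2}{N-1/3}-\frac32\xi_1^2-\frac12\xi_2^2 .
\]
We have $\Delta v=-4$. By \eqref{eq:cs} with $\alpha=\frac32$ and $\alpha=\frac12$,
\[
v\le\frac{\min\{(b-|\xi_1|)_+^2,(2-|\xi_2|)_+^2\}}{N-1}\le h .
\]
Thus $v$ is admissible, and $M\ge b^2/(N-\frac13)>\frac1N$. For small $\varepsilon$, it follows that $\psi<M$ on $\mathcal M_\Om$.

\medskip
$(iii)$ We first show that $\sqrt\psi$ is concave in $\Om$, by the envelope argument of \cite{ALL}. Mollify $\psi$ at scale $\varepsilon$ and subtract a regular value lying in $(\Lambda\varepsilon,2\Lambda\varepsilon)$. This gives a smooth function $u$ with
\[
\psi-3\Lambda\varepsilon\le u<\psi,\qquad\Delta u\ge-4,\qquad\nabla u\ne0\ \text{ on }\{u=0\}.
\]
The set $K=\{u\ge0\}$ is a compact subset of $\Om$. Put $v=\sqrt u$ on $K$, so that $v\Delta v+|\nabla v|^2\ge-2$ where $v>0$. Define
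\[
\tilde v(z)=\max\Bigl\{\frac{v(\zeta_1)+v(\zeta_2)}2:\ \zeta_1,\zeta_2\in K,\ \frac{\zeta_1+\zeta_2}2=z\Bigr\},
\]
and $\tilde v(z)=0$ if there is no such pair. This function is upper semicontinuous, and $\tilde v^2\le h$ because $d_\Om$ is concave in $\Om$.

Let $\tilde v(z)>0$, and let $\zeta_1,\zeta_2$ attain the maximum. Since $v$ has infinite inward slope on $\{u=0\}$, both $v(\zeta_1)$ and $v(\zeta_2)$ are positive. By maximality, $\nabla v(\zeta_1)=\nabla v(\zeta_2)=:e$. With $a_i=v(\zeta_i)/\tilde v(z)$ we have $a_1+a_2=2$, so for small $\xi$,
\[
\tilde v(z+\xi)\ge\phi(\xi):=\frac12\sum_{i=1}^2v(\zeta_i+a_i\xi),
\]
with equality at $\xi=0$. Moreover $\nabla\phi(0)=e$ and
\[
\Delta\phi(0)\ge-\frac{2+|e|^2}2\sum_{i=1}^2\frac{a_i^2}{v(\zeta_i)}=-\frac{2+|e|^2}{\phi(0)} .
\]
Hence $\Delta(\phi^2)(0)\ge-4$. Where $\tilde v=0$, the zero function touches $\tilde v^2$ from below. So at every point, $\tilde v^2+|z|^2$ is touched from below by a $C^2$ function whose Laplacian at that point is nonnegative. By the maximum principle it is subharmonic. Thus $\tilde v^2$ is admissible and $\tilde v\le\sqrt\psi$. Letting $\varepsilon\to0$, we see that $\sqrt\psi$ is midpoint concave in $\Om$, and hence concave.

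It follows that $\mathcal M_N$ is compact and convex. Suppose that $\psi(z_0)=h(z_0)$ at some $z_0\in\mathcal M_N$, and let $\zeta\in\pa\Om$ be a point nearest to $z_0$. Then
\[
\psi(z)\le\min\Bigl\{M,\frac{|z-\zeta|^2}{N-1}\Bigr\},
\]
where the second entry has the value $M$ and a nonzero gradient at $z_0$. The mean of $\psi$ on a small circle of radius $r$ around $z_0$ is therefore at most $M-cr$. By admissibility it is at least $M-r^2$, a contradiction.

Hence $\psi<h$ on $\mathcal M_N$, and by Lemma \ref{lem:env} the function $\psi$ is real analytic near $\mathcal M_N$. If a line met $\mathcal M_N$ in a nondegenerate segment, then $\psi=M$ would persist beyond the endpoints of that segment, which is impossible. So $\mathcal M_N$ is a single point, and Theorem \ref{thm:2} gives the convergence of $\rho_R$.
\end{proof}

\end{document}
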